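\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{introcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
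\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\id}{id}
\newcommand{\St}{\mathsf{St}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\PrL}{\mathsf{Pr}^{\mathrm L}}
\newcommand{\ptdco}{\mathsf{ptdCoa}^*}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{abstract}
Dg categories have a tensor product, an internal hom and non-invertible natural transformations. We show that, up to passing to opposite categories, all three are determined by the underlying homotopy theory together with its unit object. The main theorem is that the tensor square of the $\infty$-category $\St$ of small idempotent complete stable $\infty$-categories is $\St\times\St$. Hence every left adjoint between presentable $\St$-enriched $\infty$-categories is uniquely the sum of an enriched functor and a functor reversing 2-morphisms. In particular, every left adjoint between Morita theories of dg categories is given by a pair of kernels. We deduce that dg categories over a commutative ring $k$, taken up to quasi-equivalence or up to Morita equivalence, have exactly one closed symmetric monoidal structure with unit $k$, and we compute all autoequivalences of both homotopy theories. As applications, categorical Koszul duality is symmetric monoidal in a unique way, and a quasi-compact quasi-separated scheme can be recovered from the Morita theory of dg categories over it.
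\end{abstract}

\title{Rigidity of the homotopy theory of dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Inverting quasi-equivalences or Morita equivalences of dg categories \cite{Tab1,Tab2} produces an $\infty$-category. On the face of it this remembers functors and isomorphisms between them, and nothing else. The remaining structure has to be put back by hand. To\"en \cite{Toen} constructed a derived internal hom and showed that all functors between dg categories are given by kernels. Another construction uses $A_\infty$-functors \cite{COS}. Holstein and Lazarev \cite{HL2} obtained the internal hom from a monoidal model category $\ptdco$ of pointed curved coalgebras. They showed that the Koszul duality of \cite{HL1} between coalgebras and dg categories is an enriched adjunction, and that it is monoidal on homotopy categories.

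Each of these results concerns one model or one comparison functor. They leave open how much choice there is. Could the homotopy theory of dg categories carry another tensor product, or another enrichment? Could two comparisons between its models disagree? Which adjunctions are enriched? The purpose of this paper is to answer these questions. Apart from symmetries of the base and twists by Azumaya algebras, the only freedom is to replace a category by its opposite.

The model for such an answer is stable homotopy theory. The $\infty$-category of spectra satisfies $\mathsf{Sp}\otimes\mathsf{Sp}\simeq\mathsf{Sp}$ for the tensor product of presentable $\infty$-categories \cite[Section 4.8.2]{HA}. This is why the smash product is unique and why left adjoints between stable presentable $\infty$-categories are automatically enriched in spectra. Our main result is the corresponding computation for the $\infty$-category $\St$ of small idempotent complete stable $\infty$-categories, that is, for the Morita theory of dg categories over the sphere spectrum.

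\begin{introthm}{\ref{thm:square}}
The functor $\St\otimes\St\to\St\times\St$ given by $A\boxtimes B\mapsto(A\otimes B,\,A\otimes B^{\op})$ is an equivalence.
\end{introthm}

A presentable $\St$-module is the $\infty$-categorical counterpart of an enriched model category. It may be thought of as an $(\infty,2)$-category whose categories of morphisms are stable. Dg categories over any ring or scheme form such a module, and so do the module categories over a stable monoidal category. We call a functor between modules \emph{linear} if it respects the action of $\St$. We call it \emph{antilinear} if it respects the action up to $A\mapsto A^{\op}$, so that it reverses 2-morphisms.

\begin{introthm}{\ref{thm:functors}}
Every left adjoint between the underlying $\infty$-categories of two presentable $\St$-modules is the direct sum of a linear and an antilinear functor. The two summands and their linear structures are unique up to contractible choice.
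\end{introthm}

It follows that a nonzero presentable $\infty$-category which is not a nontrivial product has either no $\St$-module structure or exactly two. Moreover, any unital action of $\St$ preserving colimits in each variable is coherently associative (Theorem \ref{thm:structures}). We also obtain To\"en's theorem on kernels one categorical level higher. Write $\St_k$ for dg categories over $k$ up to Morita equivalence.

\begin{introcor}{\ref{cor:kernels}}
For commutative rings $k$ and $l$, every left adjoint $\St_k\to\St_l$ has the form
\[A\longmapsto (A\otimes_kM)\times(A^{\op}\otimes_kN)\]
for a unique pair $M,N$ of categories linear over the ring spectrum $k\otimes_{\mathbb S}l$.
\end{introcor}

Write $\DG_k$ for dg categories up to quasi-equivalence. We do not classify all left adjoints out of $\DG_k$, but the following unicity statements hold for both homotopy theories.

\begin{introthm}{\ref{thm:monoidal}, \ref{thm:equivalences} and \ref{thm:dk}}
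Let $k$ be a nonzero commutative ring. On each of $\DG_k$ and $\St_k$ the space of closed symmetric monoidal structures with unit $k$ is contractible. Every autoequivalence of $\DG_k$ is the composite of an automorphism of $k$ and the passage to opposite categories over a direct factor of $k$. For $\St_k$ one must also allow tensoring with a derived Azumaya algebra.
\end{introthm}

We determine the full spaces of equivalences. For a field $k$ the result gives
\[\pi_0\Aut(\DG_k)\cong\Aut(k)\times\mathbb Z/2,\qquad \pi_0\Aut(\St_k)\cong\Br(k)\rtimes(\Aut(k)\times\mathbb Z/2).\]
Any equivalence between two closed symmetric monoidal models of dg categories is therefore monoidal as soon as it preserves the unit. In particular, the monoidal equivalence of homotopy categories in \cite{HL2} comes from an equivalence of $\infty$-categories that is symmetric monoidal in exactly one way (Corollary \ref{cor:koszul}). We also show that stable $\infty$-categories with duality form an idempotent algebra among presentable $\infty$-categories (Corollary \ref{cor:mode}), and that the $\infty$-category of dg categories over a quasi-compact quasi-separated scheme determines the scheme (Corollary \ref{cor:schemes}).

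The closest earlier results known to us are the following. To\"en \cite{ToenAx} proved that $\Aut(\Cat)\simeq\mathbb Z/2$, and Barwick and Schommer-Pries \cite{BSP} extended this to $(\infty,n)$-categories. The biclosed monoidal structures on the ordinary category of categories were classified in \cite{FLK}, and the monoidal uniqueness of spectra goes back to Shipley \cite{Shipley}. Opposite rings enter Bergman and Hausknecht's description of representable functors between categories of associative rings \cite{BH} much as opposite categories enter Corollary \ref{cor:kernels}. For functors that are \emph{assumed} to be linear, the existence of a kernel is Lurie's Eilenberg--Watts theorem \cite[Theorem 4.8.4.1]{HA}. What is new here is that no such assumption is needed. This is special to the stable setting: groupoid completion is a left adjoint $\Cat\to\Cat$ which is not of the form $K\mapsto (K\times M)\amalg (K^{\op}\times N)$.

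\subsection{Outline}
In Section \ref{sec:double} we study double categories that are stable in both directions. Retracts split in one direction, and we show that this cuts the mapping spectra in the other direction into two summands. On the first summand the two directions agree, and on the second they are opposite. Section \ref{sec:square} makes this comparison coherent and proves the main theorem. Section \ref{sec:enrichments} draws the consequences for functors and enrichments. The unicity theorems are proved in Section \ref{sec:morita} for Morita equivalences and in Section \ref{sec:dk} for quasi-equivalences.

\subsection{Definitions, notation and conventions}
We work with $\infty$-categories as in \cite{HA}. Mapping spaces are denoted by $\Map$, mapping spectra in stable $\infty$-categories by $\Hom$, and the core of $C$ by $C^\simeq$. We write $\PrL$ for presentable $\infty$-categories and left adjoints, with the tensor product of \cite[Section 4.8.1]{HA}. The image of a pair $(A,B)$ in a tensor product of presentable $\infty$-categories is written $A\boxtimes B$.

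We use the following standard facts about $\St$, see \cite{BGT}. It is presentable and closed symmetric monoidal. Its unit $\one$ is the category of compact spectra and its internal hom is the category $\Fun^{\mathrm{ex}}$ of exact functors. Mapping spectra between elementary tensors in $A\otimes B$ are the tensor products of those in $A$ and $B$. Limits in $\St$ are computed in $\Cat$, so the mapping spectra of a pullback are pullbacks. The category $\St$ is semiadditive, and the resulting sum of exact functors is their objectwise direct sum. As exactness in each variable is a self-dual condition, $A\mapsto A^{\op}$ defines an action of $\mathbb Z/2$ on $\St$ by symmetric monoidal equivalences. We denote its generator by $\sigma$.

The inclusion $\St\to\Cat$ has a left adjoint $K\mapsto\one[K]$. Let $I_n$ be its value on the poset $[n]$, so that $\Fun^{\mathrm{ex}}(I_n,C)=\Fun([n],C)$. It is generated by objects $v_0,\dots,v_n$, with $\Hom(v_i,v_j)$ equal to the sphere spectrum $\mathbb S$ for $i\le j$ and to zero otherwise. It is smooth and proper, that is, dualizable in $\St$.

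A \emph{module} always means an $\St$-module in $\PrL$. A module $\cN$ is semiadditive \cite[Section 4]{GGN}. It has hom objects $\uHom(N,Y)\in\St$, defined by
\[\Map(A,\uHom(N,Y))\simeq\Map(A\otimes N,Y).\]
The functor $\uHom(-,Y)$ takes colimits to limits, and $\uHom(N,Y)^\simeq=\Map(N,Y)$. We write $\Fun^{\mathrm L}$ for left adjoints and $\Fun_{\St}$ for linear left adjoints. The \emph{reverse} $\cM^\sigma$ of a module $\cM$ is its restriction along $\sigma$. An antilinear functor $\cM\to\cN$ is a linear functor $\cM^\sigma\to\cN$.

For an algebra $T$ in $\St$ let $\St_T$ be the module of right $T$-modules in $\St$. If $T$ is $\Perf R$ for an $E_\infty$-ring $R$, or $\Perf X$ for a scheme $X$, we write $\St_R$ or $\St_X$. All schemes are quasi-compact and quasi-separated. The next observation is folklore.

\begin{lem}\label{lem:generate}
The functor $C\mapsto C^\simeq=\Map(T,C)$ on $\St_T$ is conservative. Hence $T$ generates $\St_T$ under colimits. In particular, a full subcategory of a module which is closed under colimits is closed under the action of $\St$.
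\end{lem}
\begin{proof}
Unipotent $2\times2$ matrices exhibit $\Map(x,y)$ as a retract of the space of automorphisms of $x\oplus y$, compatibly with exact functors. So an exact functor which is an equivalence on cores is fully faithful and essentially surjective. In a presentable $\infty$-category, an object corepresenting a conservative functor generates under colimits. The last claim follows from the case $T=\one$.
\end{proof}

\subsection{Recalling the homotopy theory of dg categories}\label{sec:recall}
Let $k$ be a nonzero commutative ring. The terms fully faithful and essentially surjective are used in their homotopical sense. We need the following facts about $\DG_k$.
\begin{enumerate}
\item[(D1)] The set $\pi_0\Map(k,D)$ is the set of isomorphism classes in $H^0(D)$, and $\Map(k,k)\simeq K(k^\times,1)$ \cite{Toen}.
\item[(D2)] If $D\to D'$ is fully faithful, then $\Map(E,D)\to\Map(E,D')$ is the inclusion of the components of those functors which land in the essential image of $D$ \cite[Section 2]{Toen}.
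\item[(D3)] The hom complexes of a homotopy pullback are the homotopy pullbacks of the hom complexes. This holds because in the model structure of \cite{Tab1} all objects are fibrant and fibrations are surjective on hom complexes.
\item[(D4)] The functor $\Perf\colon\DG_k\to\St_k$ is a reflective localization at the Morita equivalences \cite{Tab2,Cohn}. The unit $D\to\Perf D$ is fully faithful, and its image generates $\Perf D$ as a thick subcategory.
\item[(D5)] The $\infty$-category $\DG_k$ is presentable and has a closed symmetric monoidal structure with unit $k$ \cite{GH,Haugseng}.
\end{enumerate}

\section{Double stable categories}\label{sec:double}

\begin{defi}
A \emph{double stable category} is a limit preserving functor $X\colon\St^{\op}\to\St$. Morphisms are natural transformations. We write $X_n=X(I_n)$.
\end{defi}

The basic examples are $\Fun^{\mathrm{ex}}(-,C)$, for which $X_n=\Fun([n],C)$, and its composite with $\sigma$. In general $X$ is only a functor of $(\infty,1)$-categories, and no relation is given between objects of $X_1$ and morphisms of $X_0$. We have to produce one.

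By the Yoneda lemma, an exact functor $I_m\to I_n$ is the same as an operation that turns $[n]$-diagrams in objects of $\St$ into $[m]$-diagrams, naturally in exact functors. Each such operation induces an exact functor $X_n\to X_m$, which we denote by the same letter. We use the source and target $s,t\colon X_1\to X_0$, the three edges $d_{01},d_{12},d_{02}\colon X_2\to X_1$, and the operations
\begin{gather*}
a(x)=(x\to0),\qquad b(x)=(0\to x),\qquad c(x)=(x\xrightarrow{\id}x),\\
c_2(x)=(x\xrightarrow{\id}x\xrightarrow{\id}x),\qquad m(x)=(0\to x\to0),\\
r(x\xrightarrow{f}y)=(y\to\operatorname{cone}f),\qquad g(x\xrightarrow{f}y)=(x\xrightarrow{(\id,f)}x\oplus y\xrightarrow{\mathrm{pr}_2}y).
\end{gather*}
Any relation between operations holds for the induced functors. This includes relations involving direct sums, because $X$ preserves finite products. Thus $r$ is an equivalence, and
\begin{gather}
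rc\simeq a,\qquad rb\simeq c,\label{eq:rotate}\\
d_{02}g\simeq\id,\qquad d_{01}g\simeq cs\oplus bt,\qquad d_{12}g\simeq as\oplus ct,\qquad gc\simeq c_2\oplus m.\label{eq:graph}
\end{gather}

\begin{lem}\label{lem:limits}
Let $X$ be a double stable category.
\begin{enumerate}
\item The functor $(d_{01},d_{12})\colon X_2\to X_1\times_{X_0}X_1$ is an equivalence.
\item The functors $b$ and $c$ are fully faithful, and the essential image of $b$ is the kernel of $s$.
\item For $x,y\in X_0$ we have $\Hom(c_2x,my)=0=\Hom(mx,c_2y)$.
\end{enumerate}
\end{lem}
\begin{proof}
If a square in $\St$ is taken to a pullback by every $\Fun^{\mathrm{ex}}(-,C)$, then it is a pushout and $X$ takes it to a pullback as well. This proves (1). It also shows that $b$ identifies $X_0$ with the fibre of $s$, since an arrow with zero source is determined by its target. As $c\simeq rb$, we obtain (2).

For $C\in\St$, a diagram in $\Fun([2],C)$ with invertible long edge splits as $c_2x\oplus my$. The functors $c_2,m\colon C\to\Fun([2],C)$ are fully faithful and their images are orthogonal in both directions. Hence $(x,y)\mapsto c_2x\oplus my$ identifies $C\times C$ with the pullback of $c$ along $d_{02}$. The same then holds for $X$. By (2) the functor $X_0\times X_0\to X_2$, $(x,y)\mapsto c_2x\oplus my$, is fully faithful, which gives (3).
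\end{proof}

The whole paper rests on the following consequence.

\begin{lem}\label{lem:key}
For all $x,y\in X_0$ the following maps are equivalences:
\begin{align}
(s,t)&\colon\Hom(cx,ay)\oplus\Hom(cx,by)\to\Hom(x,y),\label{eq:key1}\\
(t,s)&\colon\Hom(bx,cy)\oplus\Hom(ax,cy)\to\Hom(x,y).\label{eq:key2}
\end{align}
\end{lem}
\begin{proof}
We have $d_{01}m\simeq b$ and $d_{12}m\simeq a$. So Lemma \ref{lem:limits} gives
\[0=\Hom(c_2x,my)\simeq\Hom(cx,by)\times_{\Hom(x,y)}\Hom(cx,ay).\]
A pullback square of spectra is also a pushout, and \eqref{eq:key1} follows. The vanishing of $\Hom(mx,c_2y)$ gives \eqref{eq:key2} in the same way.
\end{proof}

\begin{defi}
An object $x\in X_0$ is \emph{positive} if there is a morphism $u\colon cx\to ax$ with $s(u)$ invertible. It is \emph{negative} if there is a morphism $u\colon cx\to bx$ with $t(u)$ invertible. We call $X$ positive, or negative, if all objects of $X_0$ are.
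\end{defi}

Both classes of objects are closed under shifts and preserved by morphisms of double stable categories. Replacing $X$ by $X\circ\sigma$ exchanges $s$ with $t$ and $a$ with $b$, so it exchanges the two classes. The example $\Fun^{\mathrm{ex}}(-,C)$ is positive.

\begin{prop}\label{prop:split}
Every double stable category has a decomposition $X\simeq X^+\times X^-$, natural in $X$, such that $X_0^+$ and $X_0^-$ are the full subcategories of positive and of negative objects of $X_0$.
\end{prop}
\begin{proof}
Let $J_+(x,y)$ and $J_-(x,y)$ be the images in $\pi_0\Hom(x,y)$ of the first and the second summand in \eqref{eq:key1}. They form complementary two-sided ideals in the homotopy category of $X_0$. An object $x$ is positive exactly if $\id_x\in J_+$, and negative exactly if $\id_x\in J_-$. A morphism in either direction between a positive and a negative object lies in $J_+\cap J_-=0$. Applying this to shifts, we see that the two classes are orthogonal.

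For any $x$ write $\id_x=\epsilon_++\epsilon_-$ with $\epsilon_\pm\in J_\pm$. The products $\epsilon_+\epsilon_-$ and $\epsilon_-\epsilon_+$ lie in both ideals, so $\epsilon_\pm$ are orthogonal idempotents. They split, because the homotopy category of $X_0$ is idempotent complete \cite[Lemma 1.2.4.6]{HA}. Their images are positive and negative respectively. Hence $X_0$ is the product of its full subcategories of positive and of negative objects.

Now apply this to the double stable category $X(B\otimes-)$ for each $B\in\St$. We obtain full subcategories $X^\pm(B)\subset X(B)$ which are preserved by all morphisms in $B$ and in $X$. They therefore form subfunctors, and the sum map $X^+\times X^-\to X$ is an equivalence. The functors $X^\pm$ preserve limits since they are retracts of $X$.
\end{proof}

\begin{prop}\label{prop:positive}
Let $X$ be positive.
\begin{enumerate}
\item For $z\in X_0$ and $f\in X_1$ the map $s\colon\Hom(cz,f)\to\Hom(z,sf)$ is an equivalence.
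\item Let $\Theta\colon X_1\to\Fun([1],X_0)$ be an exact functor whose composites with evaluation at $0$ and $1$ are $s$ and $t$. If the arrow $\Theta(cx)$ is invertible for every $x$, then $\Theta$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Since $J_-=0$, the equivalence \eqref{eq:key1} gives $\Hom(cx,by)=0$ for all $x,y$. Applying $r$ and using \eqref{eq:rotate}, we get $\Hom(ax,cy)=0$. So Lemma \ref{lem:key} becomes
\begin{equation}\label{eq:positive}
s\colon\Hom(cx,ay)\xrightarrow{\ \sim\ }\Hom(x,y),\qquad t\colon\Hom(bx,cy)\xrightarrow{\ \sim\ }\Hom(x,y).
\end{equation}

(1) Call $f$ good if the claim holds for all $z$. The object $ay$ is good by \eqref{eq:positive}. The object $by$ is good because both sides vanish, and $cy$ is good because $c$ is fully faithful. Sums of good objects are good. Hence, by \eqref{eq:graph}, the edges $d_{01}gf$ and $d_{12}gf$ are good for every $f$.

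Write $w$ for the middle vertex of $gf$. By Lemma \ref{lem:limits}(1) and goodness of the two edges,
\begin{align*}
\Hom(c_2z,gf)&\simeq\Hom(cz,d_{01}gf)\times_{\Hom(z,w)}\Hom(cz,d_{12}gf)\\
&\simeq\Hom(cz,d_{01}gf)\simeq\Hom(z,sf).
\end{align*}
This equivalence is induced by the vertex $0$, so it factors as
\[\Hom(c_2z,gf)\xrightarrow{\ d_{02}\ }\Hom(cz,f)\xrightarrow{\ s\ }\Hom(z,sf).\]
It suffices to show that the first map is surjective on homotopy groups, for then both maps are equivalences. Since $d_{02}g\simeq\id$, the map $d_{02}\colon\Hom(gcz,gf)\to\Hom(cz,f)$ has a section. But $gcz\simeq c_2z\oplus mz$ and $d_{02}mz=0$. So this map vanishes on the summand $\Hom(mz,gf)$, and its restriction to $\Hom(c_2z,gf)$ is still surjective on homotopy groups.

(2) By (1), every $f$ receives a morphism $csf\to f$ which $s$ inverts. Its cone lies in the kernel of $s$, which is the image of $b$. Thus $X_1$ is generated as a stable category by the objects $cx$ and $by$. Their images under $\Theta$ are the invertible arrows and the arrows $0\to y$, which generate $\Fun([1],X_0)$.

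It remains to check full faithfulness on these generators. For the pairs $(cx,cy)$, $(bx,by)$ and $(bx,cy)$, the target functor identifies the mapping spectrum with $\Hom(x,y)$ on both sides. In $X_1$ this is Lemma \ref{lem:limits}(2) together with \eqref{eq:positive}. For the pair $(cx,by)$ both mapping spectra vanish.
\end{proof}

\begin{rem}
Recognizing a double category as a category of squares is a classical theme, see \cite{BM}. There one needs an additional datum, a connection, which relates the two directions. Lemma \ref{lem:key} shows that stability supplies this datum.
\end{rem}

\section{The tensor square}\label{sec:square}

Regard $\St\otimes\St$ as a module through its first factor. Let $L\colon\St\otimes\St\to\St\times\St$ be the linear extension of $B\mapsto(B,B^{\op})$.

\begin{theorem}\label{thm:square}
The functor $L$, which sends $A\boxtimes B$ to $(A\otimes B,\,A\otimes B^{\op})$, is an equivalence.
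\end{theorem}

The proof takes three lemmas. Fix a module $\cN$ and a left adjoint $F\colon\St\to\cN$. Each $Y\in\cN$ gives a double stable category
\[X^Y=\uHom(F(-),Y),\]
functorially in $Y$. We call $F$ positive, or negative, if every $X^Y$ is.

\begin{lem}\label{lem:splitF}
We have $F\simeq F_+\oplus F_-$, where $F_+$ is a positive and $F_-$ is a negative left adjoint.
\end{lem}
\begin{proof}
By Proposition \ref{prop:split},
\[\Map(FB,Y)\simeq(X^Y)^+(B)^\simeq\times(X^Y)^-(B)^\simeq\]
naturally in $B$ and $Y$. As a functor of $Y$, each factor is a retract of a corepresentable functor, so it is corepresented by an object $F_\pm B$. This gives $F\simeq F_+\oplus F_-$, and the retracts $F_\pm$ preserve colimits. By construction, every object of $\uHom(F_+\one,Y)$ is the image of a positive object under the restriction morphism $X^Y\to\uHom(F_+(-),Y)$. It is therefore positive. The same argument applies to $F_-$.
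\end{proof}

Put $N=F\one$. We compare the two cosimplicial objects
\[M_n=I_n\otimes N,\qquad N_n=F(I_n).\]
The maps $p$ induced by $[n]\to[0]$ make them into cosimplicial objects of $\cN_{/N}$. Both satisfy the co-Segal condition: the $n$-th term is the iterated pushout of $n$ copies of the first term over copies of $N$. We write $e_0,\dots,e_n$ for the vertex maps from $N$ to the $n$-th term of either.

The functor $\Cat\to\cN_{/N}$, $K\mapsto\one[K]\otimes N$, has a right adjoint $\Gamma$. Explicitly, $\Gamma(M)$ is the $\infty$-category of sections of $M\to N$, that is, the fibre of $\uHom(N,M)\to\uHom(N,N)$ over $\id_N$. The $e_i$ are objects of $\Gamma(M_n)$ and of $\Gamma(N_n)$.

\begin{lem}\label{lem:interval}
If $F$ is positive, there is a morphism $\theta\colon e_0\to e_1$ in $\Gamma(N_1)$ whose adjoint $\bar\theta\colon M_1\to N_1$ is an equivalence.
\end{lem}
\begin{proof}
In $X^Y$ the functors $s$, $t$ and $c$ are precomposition with $e_0$, $e_1$ and $p$. Apply Proposition \ref{prop:positive}(1) with $Y=N_1$ and $f=\id_{N_1}$. We obtain a morphism $\kappa\colon c(e_0)\to\id_{N_1}$ such that $s(\kappa)$ is invertible. Put $\theta=t(\kappa)$, a morphism $e_0\to e_1$ in $\uHom(N,N_1)$.

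Postcomposition with $p$ is a morphism $p_*\colon X^{N_1}\to X^N$. The source and target of $p_*\kappa$ lie in the image of the fully faithful functor $c$, and $s(p_*\kappa)$ is invertible. Since $sc\simeq\id$, the morphism $p_*\kappa$ is invertible. Hence $h=p_*\theta$ is an automorphism of $\id_N$. Replace $\theta$ by $\theta\circ(e_0)_*(h^{-1})$. Now $p_*\theta$ is homotopic to the identity, so $\theta$ lifts to a morphism $e_0\to e_1$ in $\Gamma(N_1)$.

For any $Y$, precomposition with $\bar\theta$ is an exact functor
\[\Theta\colon X^Y_1\to\uHom(I_1\otimes N,Y)\simeq\Fun([1],X^Y_0)\]
compatible with $s$ and $t$. For $x\colon N\to Y$ the arrow $\Theta(cx)$ is $x_*p_*\theta$, which is invertible. By Proposition \ref{prop:positive}(2), $\Theta$ is an equivalence. The Yoneda lemma shows that $\bar\theta$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:coherent}
If $F$ is positive, then $F\simeq(-)\otimes N$.
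\end{lem}
\begin{proof}
We first show that $M_\bullet\simeq N_\bullet$ as cosimplicial objects. Gluing copies of $\bar\theta$ gives, for each $n$ separately, an equivalence $M_n\simeq N_n$ over $N$ which preserves the vertices. If $N=0$ all terms vanish, so assume $N\neq0$.

Let $P_n\subset\Gamma(N_n)$ be the full subcategory on $e_0,\dots,e_n$. We may compute it in $\Gamma(M_n)$ instead. Put $E=\uHom(N,N)$. As $I_n$ is dualizable, the canonical functor $I_n\otimes E\to\uHom(N,I_n\otimes N)$ is an equivalence. It takes $v_i\otimes\id_N$ to $e_i$. Therefore
\[p_*\colon\Hom(e_i,e_j)\to\Hom_E(\id_N,\id_N)\]
is an equivalence for $i\le j$, and its source is zero for $i>j$. The space $\Map_{P_n}(e_i,e_j)$ is the fibre of the underlying map of spaces over the identity morphism, which is nonzero because $N\ne0$. So this space is contractible for $i\le j$ and empty for $i>j$. In other words, $P_n\simeq[n]$.

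The cosimplicial operators take vertices to vertices, so $P_\bullet$ is a cosimplicial subobject of $\Gamma(N_\bullet)$. Posets span an ordinary category inside $\Cat$, and a map of posets is determined by its effect on objects. Hence $P_\bullet$ is the standard cosimplicial object $[\bullet]$. The inclusion $[\bullet]\to\Gamma(N_\bullet)$ is adjoint to a cosimplicial map $M_\bullet\to N_\bullet$. In degree $0$ this is the identity. In degree $1$ it is $\bar\theta$, since $\theta$ is the only morphism $e_0\to e_1$. By the co-Segal condition it is an equivalence in all degrees.

Let $G,G'\colon\cN\to\St$ be the right adjoints of $F$ and $(-)\otimes N$. Then
\[\Map([\bullet],GY)\simeq\Map(N_\bullet,Y)\simeq\Map(M_\bullet,Y)\simeq\Map([\bullet],G'Y)\]
naturally in $Y$. Since $\Cat$ embeds fully faithfully into simplicial spaces, $G$ and $G'$ are equivalent as functors to $\Cat$. Equivalences are exact, so they are equivalent as functors to $\St$. Hence their left adjoints agree.
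\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Take $\cN=\St\otimes\St$ and $FB=\one\boxtimes B$. Apply Lemma \ref{lem:splitF}, and then Lemma \ref{lem:coherent} to the positive functors $F_+$ and $F_-\circ\sigma$. This gives objects $N_\pm\in\cN$ and a natural equivalence
\begin{equation}\label{eq:formula}
\one\boxtimes B\simeq(B\otimes N_+)\oplus(B^{\op}\otimes N_-).
\end{equation}
Define a linear functor $\Psi\colon\St\times\St\to\cN$ by $\Psi(A,B)=(A\otimes N_+)\oplus(B\otimes N_-)$. Then \eqref{eq:formula} says that $\Psi LF\simeq F$. A linear functor out of the free module $\cN$ is determined by its composite with $F$, so $\Psi L\simeq\id$.

Let $U$ and $W$ be the first coordinates of $LN_+$ and $LN_-$. Applying $L$ to \eqref{eq:formula} gives
\[B\simeq(B\otimes U)\times(B^{\op}\otimes W)\]
naturally in $B$. Consider the two vertex functors $\one\to I_1$. On the left, all morphisms from the image of vertex $1$ to the image of vertex $0$ vanish. On the right, in $I_1^{\op}\otimes W$, we have $\Hom(v_1\otimes w,v_0\otimes w)=\Hom(w,w)$ for each $w\in W$. Hence $W=0$, and taking $B=\one$ gives $U\simeq\one$. The second coordinates are treated in the same way, with $B^{\op}$ in place of $B$. Thus $LN_+\simeq(\one,0)$ and $LN_-\simeq(0,\one)$, so $L\Psi\simeq\id$.
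\end{proof}

\section{Functors and enrichments}\label{sec:enrichments}

\begin{theorem}\label{thm:functors}
For any modules $\cM$ and $\cN$, the direct sum of underlying functors is an equivalence
\[\Fun_{\St}(\cM,\cN)\times\Fun_{\St}(\cM^\sigma,\cN)\xrightarrow{\ \sim\ }\Fun^{\mathrm L}(\cM,\cN).\]
\end{theorem}
\begin{proof}
The diagonal of $\cM$ extends to a linear functor out of the free module,
\begin{equation}\label{eq:lambda}
\lambda_{\cM}\colon\St\otimes\cM\to\cM\times\cM^\sigma,\qquad A\boxtimes M\mapsto(A\otimes M,\,A^{\op}\otimes M).
\end{equation}
For $\cM=\St$ this is $L$ with the two tensor factors exchanged, so it is an equivalence. Finite products in $\PrL$ are also coproducts. Hence both sides of \eqref{eq:lambda} commute with colimits in $\cM$ and with tensoring by objects of $\PrL$. So $\lambda_{\cM}$ is an equivalence for free modules, and then for all modules by the bar resolution. Now apply $\Fun_{\St}(-,\cN)$.
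\end{proof}

In particular, being linear is a \emph{property} of a left adjoint between modules, and so is being antilinear. Only the zero functor has both properties.

\begin{cor}\label{cor:kernels}
For $E_\infty$-rings $R$ and $R'$ there is an equivalence
\[\St_{R\otimes_{\mathbb S}R'}\times\St_{R\otimes_{\mathbb S}R'}\xrightarrow{\ \sim\ }\Fun^{\mathrm L}(\St_R,\St_{R'})\]
which takes $(M,N)$ to $A\mapsto(A\otimes_RM)\times(A^{\op}\otimes_RN)$. More generally, for algebras $T$ and $T'$ in $\St$, left adjoints $\St_T\to\St_{T'}$ correspond to pairs consisting of a $(T,T')$-bimodule and a $(\sigma T,T')$-bimodule.
\end{cor}
\begin{proof}
By \cite[Theorem 4.8.4.1]{HA}, evaluation at $T$ identifies $\Fun_{\St}(\St_T,\cN)$ with left $T$-modules in $\cN$, and the inverse is the relative tensor product. The functor $A\mapsto A^{\op}$ is a linear equivalence $(\St_T)^\sigma\simeq\St_{\sigma T}$. So the general statement follows from Theorem \ref{thm:functors}. For $T=\Perf R$, duality is a symmetric monoidal equivalence $\sigma T\simeq T$.
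\end{proof}

By a \emph{decomposition} of a module $\cM$ we mean an ordered pair of full subcategories $\cM_\pm$, closed under equivalence, such that $\oplus\colon\cM_+\times\cM_-\to\cM$ is an equivalence. The factors are closed under colimits, so they are submodules by Lemma \ref{lem:generate}.

\begin{lem}\label{lem:decomposition}
If $\id_{\cM}\simeq q_+\oplus q_-$, then $q_\pm$ are the projections of a decomposition of $\cM$.
\end{lem}
\begin{proof}
Let $\epsilon\colon\id\to\id$ be the projector onto $q_+$. Let $\cM_+$ and $\cM_-$ consist of the objects on which $\epsilon$ is the identity and zero respectively. Naturality of $\epsilon$ for the split inclusions $q_\pm M\to M$ shows that $q_\pm M\in\cM_\pm$. On a mapping space between objects of different classes, precomposition and postcomposition with $\epsilon$ are homotopic. One of them is the identity and the other is constant, so the space is contractible.
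\end{proof}

\begin{theorem}\label{thm:structures}
Let $\cM$ be a presentable $\infty$-category.
\begin{enumerate}
\item The space of module structures on $\cM$ is discrete. Given one of them, every other one is $\cM_+\times\cM_-^\sigma$ for a unique decomposition of $\cM$.
\item Let $\alpha\colon\St\times\cM\to\cM$ be a functor preserving colimits in each variable, with $\alpha(\one,-)\simeq\id$. Then $\alpha$ is the action of exactly one module structure.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The space of paths between two structures is the space of linear structures on the identity functor between them. By Theorem \ref{thm:functors} it is empty or contractible. In general the identity is uniquely $q_+\oplus q_-$ with $q_+$ linear and $q_-$ antilinear. Lemma \ref{lem:decomposition} gives a decomposition such that the two structures agree on $\cM_+$ and are reverse to each other on $\cM_-$. It is unique because $q_\pm$ are.

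(2) Let $\cN=\St\otimes\cM$ be the free module and let $u\colon\cM\to\cN$ be $M\mapsto\one\boxtimes M$. We view $\alpha$ as a left adjoint $\cN\to\cM$ with $\alpha u\simeq\id$. The functor $\tau=\sigma\otimes\id$ is an antilinear involution of $\cN$, and $\tau u\simeq u$. By Theorem \ref{thm:functors},
\[u\alpha\simeq q_+\oplus q_-\tau\]
with $q_\pm$ linear. Then $(q_+\oplus q_-)u\simeq u\alpha u\simeq u$, so $q_+\oplus q_-\simeq\id$ because $\cN$ is free. Thus $q_\pm$ are the projections of a decomposition $\cN_+\times\cN_-$.

Comparing linear parts in $\tau u\alpha\simeq u\alpha$ gives $\tau q_-\tau\simeq q_+$. Hence $u\alpha q_-\simeq q_+q_-\oplus q_-q_+\tau=0$. Composing with $\alpha$, we see that $\alpha q_-$ is constant at the initial object, so $\alpha\simeq\alpha q_+$. It follows that $\alpha q_+u\simeq\id$. Also $q_+u\alpha\simeq q_+$. So $\alpha$ restricts to an equivalence $\cN_+\to\cM$ with inverse $q_+u$. The module structure transported from $\cN_+$ has action $\alpha q_+\simeq\alpha$.

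Suppose two structures have equivalent actions, and let $\cM_-$ be as in (1). For $M\in\cM_-$ the functor $A\mapsto A\otimes M$ is both linear and antilinear, so $M=0$.
\end{proof}

The homotopy fixed points $\St^{h\mathbb Z/2}$ form the $\infty$-category of idempotent complete stable $\infty$-categories with duality.

\begin{cor}\label{cor:mode}
The commutative algebra $\mathcal D=\St^{h\mathbb Z/2}$ in $\PrL$ is idempotent: the unit induces an equivalence $\mathcal D\to\mathcal D\otimes\mathcal D$.
\end{cor}
\begin{proof}
Tensor products in $\PrL$ commute with homotopy fixed points, since these agree with homotopy orbits \cite[Example 4.3.11]{HopL}. Let $\mathbb Z/2$ act on the second factor of $\St\otimes\St$. Theorem \ref{thm:square} says that the multiplication $\St\otimes\St\to\St$ exhibits this action as coinduced from $\St$. Hence multiplication $\St\otimes\mathcal D\to\St$ is an equivalence, and so is its section $\St\to\St\otimes\mathcal D$ induced by the unit. This section is equivariant for the action on the first factor. Taking fixed points gives the claim.
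\end{proof}

\begin{rem}
In the terminology of \cite{CSY}, categories with duality form a mode, as spectra do. Theorem \ref{thm:square} may then be read as saying that $\St$ is a quadratic Galois extension of this mode.
\end{rem}

\section{Unicity of the Morita theory}\label{sec:morita}

Let $\cE$ be a presentable $\infty$-category with a chosen object $u$. The \emph{space of closed symmetric monoidal structures with unit $u$} is the fibre over $(\cE,u)$ of the forgetful map from the space of commutative algebras in $\PrL$ to the space of presentable $\infty$-categories with a chosen object.

\begin{theorem}\label{thm:monoidal}
Let $R$ be an $E_\infty$-ring. The space of closed symmetric monoidal structures on $\St_R$ with unit $\Perf R$ is equivalent to the space of $E_\infty$-structures extending the $E_2$-structure of $R$. It is contractible if $R$ is an ordinary commutative ring or the sphere spectrum.
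\end{theorem}

We use the following result of Lurie \cite[Theorems 4.8.5.11 and 4.8.5.16]{HA}. For a commutative algebra $\mathcal V$ in $\PrL$, send an algebra $T$ in $\mathcal V$ to its category of right modules, with $T$ as chosen object. This is a fully faithful symmetric monoidal functor to $\mathcal V$-modules with a chosen object. Applying it first to spectra and then to $\St$, we find that
\begin{equation}\label{eq:lurie}
R\longmapsto(\St_R,\Perf R)
\end{equation}
is a fully faithful symmetric monoidal functor from $E_2$-rings to modules with a chosen object. Our task is to forget the module structure.

\begin{lem}\label{lem:algebra}
Let $\cE$ be a commutative algebra in $\PrL$ which is generated under colimits by its unit. Fix a module structure on the underlying $\infty$-category. Then the space of symmetric monoidal left adjoints $\St\to\cE$ inducing this module structure is contractible.
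\end{lem}
\begin{proof}
A symmetric monoidal left adjoint $\St\to\cE$ is the same as a map of commutative $\cE$-algebras $\phi\colon\cN\to\cE$, where $\cN=\St\otimes\cE$. By Theorem \ref{thm:structures}, we want the components on which the underlying functor of $\phi$ is equivalent to the given action.

The equivalence \eqref{eq:lambda} gives a decomposition $\cN_+\times\cN_-$ in which $\cN_-$ is the kernel of the given action. The algebra $\cN$ is generated under colimits by its unit, and $\cN_-$ is closed under colimits, so $\cN_-$ is a tensor ideal. The projection $\cN\to\cN_+$ is therefore a symmetric monoidal localization \cite[Proposition 2.2.1.9]{HA}. By \eqref{eq:lambda} the composite $\cE\to\cN\to\cN_+$ is an equivalence, so $\cN_+$ is the initial commutative $\cE$-algebra. Hence the maps $\phi$ that annihilate $\cN_-$ form a contractible space, and their underlying functor is the given action. Conversely, any $\phi$ with this underlying functor annihilates $\cN_-$.
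\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoidal}]
By \eqref{eq:lurie}, the space of $E_\infty$-structures in question is the space of commutative $\St$-algebra structures on the module $\St_R$ with unit $\Perf R$. This space maps to the space of closed symmetric monoidal structures with the same unit. The fibres are contractible by Lemmas \ref{lem:generate} and \ref{lem:algebra}. Finally, a discrete $E_2$-ring has a unique $E_\infty$-structure, and so does the initial ring $\mathbb S$.
\end{proof}

\begin{rem}
The unit has to be prescribed. For instance, the Hopf algebra structure of $\mathbb Q[x]$ gives a convolution product on $\St_{\mathbb Q[x]}$ whose unit is $\Perf\mathbb Q$.
\end{rem}

We turn to equivalences. Write $\Eq$ for the space of equivalences between two $\infty$-categories, $\Pic$ for the space of invertible objects, and $\Idem(k)$ for the set of idempotents of $k$. A ring isomorphism $\alpha\colon k\to l$ induces an equivalence $\alpha_!\colon\St_k\to\St_l$. An idempotent function $e$ on a scheme $X$ decomposes $\St_X$ into the parts over $\{e=0\}$ and $\{e=1\}$. Let $\op_e$ be the involution which is the identity on the first part and $A\mapsto A^{\op}$ on the second. It preserves the unit.

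\begin{theorem}\label{thm:equivalences}
For commutative rings $k$ and $l$ the map
\[\Iso(k,l)\times\Idem(k)\times\Pic(\St_l)\to\Eq(\St_k,\St_l),\qquad(\alpha,e,A)\mapsto A\otimes_l\alpha_!\op_e(-),\]
is a homotopy equivalence. Likewise $\Eq(\St,\St)\simeq\mathbb Z/2\times\Pic(\St)$.
\end{theorem}

Invertible objects of $\St_l$ are the Morita classes of derived Azumaya algebras. By \cite{ToenAz} they form the group $H^1_{\text{\'et}}(l,\mathbb Z)\times H^2_{\text{\'et}}(l,\mathbb G_m)$, which is $\Br(l)$ for a field. The space $\Pic(\St)$ is connected \cite{AG}. So, up to natural equivalence, the identity and $\sigma$ are the only autoequivalences of $\St$.

\begin{lem}\label{lem:orient}
Let $f\colon\St_X\to\St_Y$ be an equivalence, where $X$ and $Y$ are schemes. There is a unique idempotent $e\in\cO(X)$ such that $f\circ\op_e$ is linear.
\end{lem}
\begin{proof}
A decomposition of $\St_X$ writes the object $\Perf X$ as a product of two tensor ideals. This splits $\cO_X$ and so defines an idempotent. The decomposition is determined by that idempotent, since the two factors of $\Perf X$ generate the two factors of $\St_X$ under colimits. Thus decompositions correspond to idempotents. Now apply Theorem \ref{thm:structures}(1) to the module structure pulled back along $f$.
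\end{proof}

\begin{lem}\label{lem:invertible}
Let $f\colon\St_k\to\St_l$ be a linear equivalence and let $A=f(\Perf k)$. Then the action of scalars $l\to\End(\id_A)\simeq k$ is an isomorphism, and $A$ is invertible.
\end{lem}
\begin{proof}
Here $\End(\id_A)$ is computed in $\uHom(A,A)$. The equivalence $f$ identifies this category with $\Perf k$, and $\id_A$ with the generator $k$.

Consider the module $\cE_l=\Fun_{\St}(\St_l,\St_l)\simeq\St_{l\otimes_{\mathbb S}l}$. The identity functor is the object $\Delta=\Perf l$, on which $l\otimes_{\mathbb S}l$ acts through multiplication. Let $Z_l=\pi_0\End(\id_\Delta)$. Natural transformations of linear functors are maps of bimodules, so
\[Z_l=\pi_0\Hom_H(l,l),\qquad H=l\otimes_{l\otimes_{\mathbb S}l}l.\]
The ring spectrum $H$ is connective with $\pi_0H=l$, so $Z_l=l$. Evaluation at an object $B$ is a functor $\cE_l\to\St_l$ of $\St_l$-modules. It therefore induces a map of $l$-algebras $\mathrm{ev}_B\colon Z_l\to\pi_0\End(\id_B)$, which must be the action of scalars. In particular $\mathrm{ev}_{\Perf l}$ is an isomorphism. The same holds over $k$. Conjugation by $f$ is a linear equivalence $\cE_k\simeq\cE_l$ which identifies $\mathrm{ev}_{\Perf k}$ with $\mathrm{ev}_A$. This proves the first claim.

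Let $[A,-]$ be the internal hom of $\St_l$. Its composite with the forgetful functor to $\St$ is $\uHom(A,-)$, which is $f^{-1}$ followed by the forgetful functor of $\St_k$. Forgetful functors are conservative and preserve colimits, so $[A,-]$ preserves colimits. By Lemma \ref{lem:generate}, the map $[A,\Perf l]\otimes_lB\to[A,B]$ is then an equivalence for all $B$. The unit functor $\Perf l\to[A,A]$ is fully faithful by the first claim, and its image contains the generator $\id_A$. So it is an equivalence, and $[A,\Perf l]\otimes_lA\simeq\Perf l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalences}]
By Theorem \ref{thm:functors} and Lemma \ref{lem:orient}, the space $\Eq(\St_k,\St_l)$ is the product of $\Idem(k)$ and the space of linear equivalences. By Lemma \ref{lem:invertible}, evaluation at $\Perf k$ maps the latter space to $\Pic(\St_l)$. Tensoring with invertible objects trivializes this fibration. Its fibre over the unit is $\Iso(k,l)$, by full faithfulness of \eqref{eq:lurie}.

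For the last statement, the category $\St$ has only the two trivial decompositions, since $\pi_0\mathbb S$ has no nontrivial idempotents. Its linear autoequivalences form $\Pic(\St)$.
\end{proof}

Schemes with equivalent derived categories need not be isomorphic. One categorical level higher this cannot happen, even if tensor products and non-invertible transformations are forgotten. The reduction to the affine case follows the method of Thomason \cite{Thomason} and Balmer \cite{Balmer}.

\begin{cor}\label{cor:schemes}
If $\St_X$ and $\St_Y$ are equivalent $\infty$-categories, then the schemes $X$ and $Y$ are isomorphic.
\end{cor}
\begin{proof}
By Lemma \ref{lem:orient} there is a linear equivalence $f$. Linear endofunctors of $\St_X$ are $\Perf X$-bimodules, and monomorphisms of bimodules are fully faithful functors. So the subobjects of the identity functor are the thick tensor ideals of $\Perf X$. By \cite[Theorem 3.15]{Thomason}, the compact elements of this lattice are the ideals $\Perf_ZX$ of complexes supported on a closed subset $Z$ with quasi-compact complement $U$. Thus conjugation by $f$ identifies the lattices of quasi-compact open subsets of $X$ and $Y$. As both spaces are spectral, we get a homeomorphism $\gamma\colon X\to Y$.

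The cofibre of $\Perf_ZX\to\Perf X$ is $\Perf U$ \cite{TT}. Moreover $\Perf_ZX\otimes_X\Perf U=0$, because each $P\in\Perf_ZX$ is a retract of $P\otimes P^\vee\otimes P$ and $P^\vee\otimes P$ vanishes on $U$. It follows that $\St_U$ is the reflective full subcategory of $\St_X$ annihilated by $\Perf_ZX\otimes_X-$. So $f$ restricts to linear equivalences $\St_U\simeq\St_{\gamma U}$ which commute with the reflections. The action of scalars on $A_U=f(\Perf U)$ gives ring maps
\[\rho_U\colon\cO(\gamma U)\to\pi_0\End(\id_{A_U})\cong\cO(U)\]
compatible with restriction. They make $\gamma$ a morphism of ringed spaces.

Suppose that $\rho_U(h)$ is a unit, and let $W\subset\gamma U$ be the locus where $h$ is invertible. Then $A_U$ lies in $\St_W$, which is closed under colimits. Since $A_U$ generates $\St_{\gamma U}$, we get $W=\gamma U$. So $\gamma$ is local on stalks and is a morphism of schemes. Being a homeomorphism, it is an affine morphism \cite[Tag 04DE]{Stacks}. If $\gamma U$ is affine, then so is $U$, and $\rho_U$ is an isomorphism by Lemma \ref{lem:invertible}.
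\end{proof}

\section{Quasi-equivalences and Koszul duality}\label{sec:dk}

For $e\in\Idem(k)$ and a dg category $D$, let $\op_eD$ have the same objects as $D$ and hom complexes $(1-e)D(x,y)\oplus eD(y,x)$.

\begin{theorem}\label{thm:dk}
Let $k$ and $l$ be nonzero commutative rings.
\begin{enumerate}
\item There is a homotopy equivalence
\[\Eq(\DG_k,\DG_l)\simeq\Iso(k,l)\times\Idem(k)\times K(l^\times,2).\]
The component indexed by $(\alpha,e)$ contains $\alpha_!\op_e$.
\item The space of closed symmetric monoidal structures on $\DG_k$ with unit $k$ is contractible.
\end{enumerate}
\end{theorem}

To prove this we show that each of the pairs $(\DG_k,k)$ and $(\St_k,\Perf k)$ can be built from the other by purely categorical means.

\begin{lem}\label{lem:intrinsic}
The following hold in $\DG_k$.
\begin{enumerate}
\item The monomorphisms are the fully faithful functors. The essentially surjective functors are those left orthogonal to all monomorphisms.
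\item The Morita equivalences are the maps that are both monomorphisms and epimorphisms.
\item Every equivalence $\DG_k\to\DG_l$ takes $k$ to $l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fully faithful functors are monomorphisms by (D2). If $\phi\colon D\to D'$ is a monomorphism, then $D\simeq D\times_{D'}D$. By (D3) the fibre of each $D(x,y)\to D'(\phi x,\phi y)$ vanishes. The second statement now follows from (D2).

(2) A Morita equivalence $D\to D'$ is fully faithful by (D4). It is an epimorphism because $\Map(D',E)$ and $\Map(D,E)$ are both unions of components of $\Map(D',\Perf E)\simeq\Map(D,\Perf E)$. Conversely, let $D\to D'$ be a fully faithful epimorphism. Then so is $\Perf D\to\Perf D'$ in $\St_k$. An epimorphism has zero cofibre, so the Verdier quotient of $\Perf D'$ by the thick subcategory $\Perf D$ vanishes. Hence the two coincide.

(3) By (1) and (D1), the subobjects of $D$ are the subsets of $\pi_0\Map(k,D)$. So this set is the set of atoms in the lattice of subobjects. A map $D\to D'$ sends an atom to the unique atom of $D'$ through which it factors. The functor $\pi_0\Map(k,-)$ is therefore intrinsic to $\DG_k$, and we conclude by the Yoneda lemma in the homotopy category.
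\end{proof}

Let $\cE$ be an $\infty$-category with a chosen object $u$. Let $Q\cE$ be its localization at the maps that are both monomorphisms and epimorphisms, with the image of $u$ as chosen object. Say that a subset $S\subset\pi_0\Map(u,C)$ \emph{generates} $C$ if no proper subobject of $C$ contains all its elements. Let $P\cE$ be the $\infty$-category of pairs $(C,S)$ with $S$ generating, and of maps in $\cE$ that respect the subsets. Formally, it is the pullback to $\cE$ of the evident ordinary category over the homotopy category of $\cE$. Its chosen object is $(u,\{\id\})$. Both constructions are functorial in equivalences preserving the chosen objects.

\begin{lem}\label{lem:pairs}
We have $Q\DG_k\simeq\St_k$. The functor $\DG_k\to P\St_k$ which sends $D$ to $\Perf D$ together with the image of $\pi_0\Map(k,D)$ is an equivalence.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:intrinsic}(2) together with (D4). Subobjects in $\St_k$ are thick subcategories, so $S$ generates exactly if it generates as a thick subcategory. The functor is fully faithful by (D2) and (D4). A pair $(C,S)$ is the image of the full dg subcategory of $C$ spanned by $S$.
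\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dk}]
(1) The equivalence $\DG_k\to PQ\DG_k$ of Lemma \ref{lem:pairs} is defined in terms of the pair $(\DG_k,k)$ alone. So it is natural in equivalences of such pairs. The same is true of the equivalence $QP\St_k\to\St_k$ induced by forgetting $S$. Hence $Q$ and $P$ are mutually inverse maps between the spaces of equivalences $(\DG_k,k)\to(\DG_l,l)$ and $(\St_k,\Perf k)\to(\St_l,\Perf l)$. By Theorem \ref{thm:equivalences} the latter space is $\Iso(k,l)\times\Idem(k)$, and its elements are induced by the functors $\alpha_!\op_e$.

By Lemma \ref{lem:intrinsic}(3), evaluation at $k$ maps $\Eq(\DG_k,\DG_l)$ to the component of $l$ in the core of $\DG_l$. This component is $K(l^\times,2)$ by (D1). We have just computed the fibre, and tensoring with objects of the base trivializes the fibration.

(2) The space is nonempty by (D5). Let $\circledast$ be any closed symmetric monoidal structure with unit $k$, and write $[-,-]$ for its internal hom.

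We first show that $\circledast$ preserves Morita equivalences. Let $D\to D'$ be one, and let $C$ be a local object for the localization (D4). Since $D\to D'$ is an epimorphism, $[D',C]\to[D,C]$ is a monomorphism, hence fully faithful. It is essentially surjective, because applying $\Map(k,-)$ gives the equivalence $\Map(D',C)\to\Map(D,C)$. So it is an equivalence. By adjunction, $E\circledast D\to E\circledast D'$ is a Morita equivalence for every $E$. Thus $\circledast$ descends to a closed symmetric monoidal structure on $Q\DG_k=\St_k$ with unit $\Perf k$.

Next, left adjoints $\DG_k\to\DG_k$ preserve essential surjectivity. This follows from Lemma \ref{lem:intrinsic}(1), since right adjoints preserve monomorphisms. Any two dg categories $D$ and $D'$ receive essentially surjective functors from coproducts of copies of $k$. Hence every object of $D\circledast D'$ has the form $x\circledast x'\colon k\simeq k\circledast k\to D\circledast D'$.

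By Theorem \ref{thm:monoidal}, any closed symmetric monoidal structure on $\St_k$ with unit $\Perf k$ is equivalent to the usual one, so products of generating sets generate. It therefore induces a symmetric monoidal structure on $P\St_k$, given by
\[(C,S)\otimes(C',S')=(C\otimes C',\{x\otimes x':x\in S,\ x'\in S'\}).\]
No coherence has to be checked, as the subsets are data over the homotopy category. By the previous two paragraphs, $\DG_k\to PQ\DG_k$ is symmetric monoidal for $\circledast$, naturally in $\circledast$.

The closed structures form a union of components in the space of all symmetric monoidal structures on $\DG_k$ with unit $k$. We have shown that this inclusion factors, up to homotopy, through the contractible space of Theorem \ref{thm:monoidal}. A nonempty union of components whose inclusion is null-homotopic is contractible.
\end{proof}

\begin{cor}\label{cor:koszul}
Let $k$ be a field. The equivalence of $\infty$-categories from $\ptdco$ to $\DG_k$ induced by the cobar construction $\Omega$ has a symmetric monoidal structure extending $\Omega(k)=k$, unique up to contractible choice. The same holds for the Morita model structures. Every equivalence from the $\infty$-category of $\ptdco$ to $\DG_k$ is equivalent to $\alpha_!\Omega$ or to $\alpha_!\Omega(-)^{\op}$ for an automorphism $\alpha$ of $k$.
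\end{cor}
\begin{proof}
The cobar construction is a Quillen equivalence by \cite{HL1}. By \cite[Sections 5 and 6]{HL2}, the symmetric tensor product of coalgebras makes both $\ptdco$ and its Morita localization into monoidal model categories with unit $k$, and $\Omega$ remains a Quillen equivalence after Morita localization. So we can transport the tensor product along $\Omega$ to closed symmetric monoidal structures on $\DG_k$ and on $\St_k$ with the usual unit. A symmetric monoidal structure on $\Omega$ is a path from the transported structure to the usual one. The space of such paths is contractible by Theorems \ref{thm:dk}(2) and \ref{thm:monoidal}. The last statement is Theorem \ref{thm:dk}(1).
\end{proof}

\end{document}
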